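# Real roots of root generated subalgebras of Kac–Moody superalgebras: a short proof by change of base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habib, Kus and Pilakkat proved that, in a symmetrizable quasisimple regular Kac–Moody superalgebra, the real roots of the subalgebra generated by a positive π-system are obtained from the π-system by even and odd reflections. They deduced an analogue of Dynkin's bijections. We give a short proof of both results. It uses no classification, no tables of roots, no structure theory of root strings and no Coxeter group theory. The method is to change the base of the ambient algebra, one reflection at a time, and carry the π-system along.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable quasisimple regular Kac–Moody superalgebra over $\mathbb C$, in the sense of Serganova [Se]. Write $\mathfrak h$ for its Cartan subalgebra and $(\cdot,\cdot)$ for its invariant form. Write $\Delta$, $\Delta^+$, $\Pi$ and $\Delta^{\rm re}$ for its sets of roots, positive roots, simple roots and real roots. Roots are nonzero, and $\mathbb N=\{1,2,\dots\}$. We use the definitions of [HKP].

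A real root $\alpha$ is *isotropic* if $(\alpha,\alpha)=0$. For non-isotropic $\alpha$, put $\alpha^\vee=2(\alpha,\cdot)/(\alpha,\alpha)$ and $s_\alpha\lambda=\lambda-\alpha^\vee(\lambda)\alpha$. For isotropic $\alpha$ and real $\beta$, put

$$s_\alpha\beta=\begin{cases}-\beta&\text{if }\beta=\pm\alpha,\\ \alpha+\beta&\text{if }\alpha+\beta\in\Delta^{\rm re},\\ \beta&\text{otherwise.}\end{cases}$$

A nonempty set $\Psi\subseteq\Delta^{\rm re}$ is a *subroot system* if $s_\alpha\beta\in\Psi$ for all $\alpha,\beta\in\Psi$. It is *closed* if $(\Psi+\Psi)\cap\Delta^{\rm re}\subseteq\Psi$. For nonempty $S\subseteq\Delta^{\rm re}$, put

$$S_0=(S\cup 2S)\cap\Delta^{\rm re},\qquad S_k=\pm\{s_\alpha\beta:\alpha,\beta\in S_{k-1}\},\qquad S_\infty=\bigcup_{k\ge0}S_k .$$

Since $s_\alpha\alpha=-\alpha$, the sets $S_k$ increase, and $S_\infty$ is the smallest subroot system containing $S_0$.

Let $\mathfrak g(S)$ be the subalgebra generated by the root spaces $\mathfrak g_{\pm\gamma}$, $\gamma\in S$. For a subalgebra $\mathfrak s$, put $\Delta(\mathfrak s)^{\rm re}=\{\gamma\in\Delta^{\rm re}:\mathfrak g_\gamma\cap\mathfrak s\neq0\}$.

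A *π-system* is a nonempty set $\Sigma\subseteq\Delta^{\rm re}$ such that:

- **(P1)** $\alpha-\beta\notin\Delta$ for all $\alpha,\beta\in\Sigma$;
- **(P2)** no element of $\Sigma$ is a nonnegative rational combination of the others.

It need not be finite or linearly independent.

**Theorem 1** ([HKP, Theorem 1]). *If $\Sigma\subseteq\Delta^+$ is a π-system, then $\Delta(\mathfrak g(\Sigma))^{\rm re}=\Sigma_\infty$, and this set is a closed subroot system.*

For a closed subroot system $\Psi$, put $\Psi^+=\Psi\cap\Delta^+$. For $\gamma,\beta\in\Psi^+$, write $\gamma\preceq\beta$ if

$$\beta=a\gamma+\sum_{\tau\in\Psi^+\setminus\{\gamma,\beta\}}a_\tau\tau\qquad\text{for some } a\in\mathbb Q_{>0},\ a_\tau\in\mathbb Q_{\ge0}.\tag{1}$$

Let $\Pi(\Psi)$ be the set of $\beta\in\Psi^+$ such that $\gamma\preceq\beta$ implies $\gamma\in\mathbb N\beta$.

**Theorem 2** ([HKP, Theorem 2]). *Let $\mathcal P$ be the set of π-systems contained in $\Delta^+$. Let $\mathcal C$ be the set of closed subroot systems of the form $\Sigma_\infty$, and $\mathcal G$ the set of subalgebras of the form $\mathfrak g(\Sigma)$, with $\Sigma\in\mathcal P$. Then $\Sigma\mapsto\Sigma_\infty$ and $\Psi\mapsto\mathfrak g(\Psi)$ are bijections $\mathcal P\to\mathcal C\to\mathcal G$. Their inverses are $\Psi\mapsto\Pi(\Psi)$ and $\mathfrak s\mapsto\Delta(\mathfrak s)^{\rm re}$.*

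### Previous work

These correspondences are due to Dynkin [Dyn] for semisimple Lie algebras. Roy and Venkatesh [RV] treated affine Lie algebras. Habib, Kus and Venkatesh [HKV] treated all symmetrizable Kac–Moody algebras. The construction of $S_\infty$ follows one of Gorelik and Shaviv [GS].

For superalgebras, the only proof I know is that of [HKP]. It is an induction on height, with a case analysis of Lie words, and it rests on three inputs:

1. a theory of root strings, which locates the real roots in a string and shows that there are at most four;
2. an adaptation of Deodhar's work on reflection subgroups [De], for algebras without isotropic real roots;
3. the classification of the remaining algebras [Ho, Se, vdL], together with explicit descriptions of their roots and root vectors.

### What is new

The proof below needs none of these inputs, and it treats all $\mathfrak g$ at once.

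By definition, a real root $\beta$ (or its half) is simple for some base of $\mathfrak g$. We walk from $\Pi$ to that base, and we reflect $\Sigma$ whenever one of its elements is about to become negative. If $\beta$ is a root of $\mathfrak g(\Sigma)$, then at the end it is a sum of elements of the reflected system. These elements are positive and $\beta$ (or its half) is simple. So $\beta$ is one of them, or twice one of them.

Odd reflections require one further fact.

**Proposition 3.** *Every imaginary root of $\mathfrak g$ is orthogonal to every isotropic real root.*

This is known as an immediate consequence of the classification. Section 4 gives a direct proof, which to my knowledge is also new. A reader who accepts the classification, as [HKP] does, can skip that section.

Several ingredients have classical models. The walk is modelled on Dyer's treatment of canonical generators of reflection subgroups [Dye]. The bracket computation in Case 3 of Lemma 7 is the usual one for odd reflections [Se, §3]. Lemma 6 adapts [Ka, Theorem 1.2 and Lemma 1.5]. In Section 4, Step 1 adapts the familiar bound on root norms in an integral lattice, and Step 3 adapts the descent in [Ka, Proposition 3.12].

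## 2. Preliminaries

The *bases* of $\mathfrak g$ are the sets obtained from $\Pi$ by finitely many steps $B\mapsto r_\alpha B$ with $\alpha\in B$. If $\alpha$ is non-isotropic, then $r_\alpha B=s_\alpha B$. If $\alpha$ is isotropic, then $r_\alpha$ replaces $\alpha$ by $-\alpha$, replaces each $\beta$ with $(\alpha,\beta)\ne0$ by $\alpha+\beta$, and keeps the other elements.

A root is *real* if it or its half lies in a base, and *imaginary* otherwise. Allowing Weyl group elements as further steps, as in [HKP], gives no new bases. Indeed, steps are reversible, and for non-isotropic $\alpha\in B$ the map $s_\alpha$ takes a chain of steps starting at $B$ to one starting at $r_\alpha B$.

We quote only the following foundational facts. See [Se, §§2–4]; for the form see [vdL], and for $\tau_\eta$ see [Ka, Lemma 3.8].

**(F1)** Each base $B$ is a basis of the lattice $Q=\mathbb Z\Pi$, and $\Delta=\Delta^+(B)\sqcup-\Delta^+(B)$, where $\Delta^+(B)=\Delta\cap\mathbb Z_{\ge0}B$. For $\alpha\in B$, the set $\Delta\cap\mathbb N\alpha$ is $\{\alpha,2\alpha\}$ if $\alpha$ is odd and non-isotropic, and $\{\alpha\}$ otherwise. Passing from $B$ to $r_\alpha B$ changes the signs of exactly the roots proportional to $\alpha$.

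**(F2)** The root space of a real root $\gamma$ is a line $\mathbb Ce_\gamma$, and $-\gamma$ is also real. Isotropic real roots are odd. The Chevalley automorphism maps each $\mathfrak g_\mu$ onto $\mathfrak g_{-\mu}$.

**(F3)** The form is supersymmetric and invariant. For real $\gamma$ we have $(e_\gamma,e_{-\gamma})\ne0$. The bracket $h=[e_\gamma,e_{-\gamma}]$ is a nonzero element of $\mathfrak h$, and $\lambda(h)=(e_\gamma,e_{-\gamma})(\gamma,\lambda)$ for all $\lambda\in\mathfrak h^*$.

**(F4)** For an even real root $\eta$, the vectors $e_{\pm\eta}$ generate a copy of $\mathfrak{sl}_2$ acting locally finitely on $\mathfrak g$. A product $\tau_\eta$ of exponentials of elements of $\operatorname{ad}\mathfrak g_{\pm\eta}$ is an automorphism that preserves $\mathfrak h$ and maps each $\mathfrak g_\mu$ onto $\mathfrak g_{s_\eta\mu}$. For every non-isotropic real $\gamma$, the reflection $s_\gamma$ preserves $\Delta^{\rm re}$, and $\gamma^\vee(Q)\subseteq\mathbb Z$.

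Fix a π-system $\Sigma\subseteq\Delta^+$ and put $R=\Delta(\mathfrak g(\Sigma))^{\rm re}$. The first lemma is the easy half of Theorem 1.

**Lemma 4.** *$R$ is a closed subroot system, and $\Sigma_\infty\subseteq R$.*

*Proof.* Let $\alpha,\beta,\gamma$ be real roots with sum zero. We claim that $[e_\alpha,e_\beta]\neq0$, or equivalently that $([e_\alpha,e_\beta],e_\gamma)\ne0$. The second condition is symmetric in the three roots. At least one of them is even, so we may assume that $\alpha$ is even. In the locally finite $\mathfrak{sl}_2$-module $\bigoplus_k\mathfrak g_{\beta+k\alpha}$, the raising operator between consecutive weight spaces is injective or surjective. As $\mathfrak g_\beta$ and $\mathfrak g_{\alpha+\beta}$ are both nonzero, the claim follows. Thus $R$ is closed.

By (F2), $R=-R$. Hence $s_\alpha R\subseteq R$ for isotropic $\alpha\in R$. If $\alpha\in R$ is non-isotropic, then one of $\alpha,2\alpha$ is an even root $\eta\in R$. The automorphism $\tau_\eta$ preserves $\mathfrak g(\Sigma)$, so $s_\alpha R=s_\eta R=R$. Finally, $\Sigma_0\subseteq R$ because $R$ is closed. ∎

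**Lemma 5.** *Let $\alpha,\beta,\alpha+\beta$ be real roots with $(\alpha,\alpha)=0$ and $(\alpha,\beta)\ne0$. Then one of the following holds:*

- *(i) $\beta$ is isotropic, $\alpha+\beta$ is not, and $s_{\alpha+\beta}\alpha=-\beta$;*
- *(ii) $\alpha+\beta$ is isotropic, $\beta$ is not, and $s_\beta\alpha=\alpha+\beta$;*
- *(iii) neither is isotropic, and $s_\beta\alpha=\alpha+2\beta=-s_{\alpha+\beta}\alpha$.*

*Proof.* The numbers

$$u=\frac{(\alpha+\beta,\alpha+\beta)}{2(\alpha,\beta)},\qquad v=-\frac{(\beta,\beta)}{2(\alpha,\beta)}$$

have sum $1$. If $u\ne0$, then $1/u=(\alpha+\beta)^\vee(\alpha)$ is an integer. If $v\neq0$, then $1/v=-\beta^\vee(\alpha)$ is an integer. So $u$ is $1$, $0$ or $\frac12$, and these values give the three cases. ∎

## 3. Proof of Theorem 1

Every ideal of $\mathfrak h+\mathfrak g(\Sigma)$ is a sum of weight spaces. So there is a largest ideal $\mathfrak r$ with $\mathfrak r\cap\mathfrak h=0$. In this section all brackets are taken in

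$$\mathfrak a=(\mathfrak h+\mathfrak g(\Sigma))/\mathfrak r .$$

Every nonzero ideal of $\mathfrak a$ meets $\mathfrak h$ nontrivially. For $\gamma\in R$, the vector $e_\gamma$ remains nonzero in $\mathfrak a$, since $0\ne[e_\gamma,e_{-\gamma}]\in\mathfrak h$.

**Definition.** A *frame* for a base $B$ is a set of real roots $S\subseteq\Delta^+(B)$ such that:

- **(A)** $S_0\subseteq\Sigma_\infty$, so that $\pm S\subseteq R$ by Lemma 4;
- **(B)** $\mathfrak h$ and the vectors $e_{\pm\gamma}$, $\gamma\in S$, generate $\mathfrak a$;
- **(C)** $[e_\beta,e_{-\gamma}]=0$ for all distinct $\beta,\gamma\in S$.

By (P1), $\Sigma$ is a frame for $\Pi$.

**Lemma 6.** *Let $S$ be a frame for $B$.*

- *(a) Every root in $R\cap\Delta^+(B)$ is a sum of elements of $S$.*
- *(b) If $\alpha,\gamma\in S$ are distinct and orthogonal, then $[e_\alpha,e_\gamma]=[e_{-\alpha},e_{-\gamma}]=0$.*

*Proof.* Let $\mathfrak n^\pm$ be the subalgebra generated by the $e_{\pm\gamma}$, $\gamma\in S$. By (C) and the Jacobi identity, $\mathfrak n^-+\mathfrak h+\mathfrak n^+$ is stable under brackets with the generators in (B). So it equals $\mathfrak a$, which gives (a).

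For (b), put $x=[e_\alpha,e_\gamma]$. By (C), (F3) and orthogonality, $[e_{-\eta},x]=0$ for all $\eta\in S$. The ideal generated by $x$ is therefore $U(\mathfrak n^+)x\subseteq\mathfrak n^+$. It meets $\mathfrak h$ trivially, so $x=0$. The other bracket is treated in the same way. ∎

**Lemma 7.** *Every base has a frame.*

*Proof.* Let $S$ be a frame for $B$, and let $\alpha\in B$. It suffices to find a frame for $r_\alpha B$.

*Case 1: neither $\alpha$ nor $2\alpha$ is in $S$.* By (F1), $S$ itself is a frame for $r_\alpha B$.

*Case 2: $\alpha$ is non-isotropic, and $\alpha$ or $2\alpha$ is in $S$.* One of $\alpha,2\alpha$ is an even root $\eta$, and $\eta\in\Sigma_\infty\subseteq R$ by (A). Hence $s_\alpha=s_\eta$ preserves $\Sigma_\infty$. Also $\tau_\eta$ preserves $\mathfrak h$ and $\mathfrak g(\Sigma)$, and hence $\mathfrak r$, so it acts on $\mathfrak a$. Thus $s_\alpha S$ is a frame for $s_\alpha B=r_\alpha B$.

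*Case 3: $\alpha$ is isotropic and $\alpha\in S$.* Put $E=\operatorname{ad}e_\alpha$ and $F=\operatorname{ad}e_{-\alpha}$, scaled so that $(e_\alpha,e_{-\alpha})=1$. These are odd derivations. We have $E^2=F^2=0$ because $2\alpha\notin\Delta$. By (F3), $EF+FE$ acts on vectors of weight $\lambda$ by the scalar $(\alpha,\lambda)$. For $\gamma\in S\setminus\{\alpha\}$, condition (C) therefore gives

$$Fe_\gamma=Ee_{-\gamma}=0,\qquad FEe_\gamma=(\alpha,\gamma)e_\gamma,\qquad EFe_{-\gamma}=-(\alpha,\gamma)e_{-\gamma}.\tag{2}$$

Put $\gamma'=\gamma$ if $(\alpha,\gamma)=0$, and $\gamma'=\alpha+\gamma$ otherwise.

In the second case $Ee_\gamma$ and $Fe_{-\gamma}$ are nonzero by (2), so $\gamma'$ is a root. It is real by Proposition 3, since $(\alpha,\gamma')\neq0$. We may thus take $e_{\gamma'}=Ee_\gamma$ and $e_{-\gamma'}=Fe_{-\gamma}$.

We claim that

$$S'=\{-\alpha\}\cup\{\gamma':\gamma\in S\setminus\{\alpha\}\}$$

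is a frame for $r_\alpha B$. It lies in $\Delta^+(r_\alpha B)$ by (F1).

(A) Each element of $S'$ lies in $S$ or in $s_\alpha S$, and so in $\Sigma_\infty$. It remains to treat the case where $\gamma'=\alpha+\gamma$ and $2\gamma'$ is a real root. Then $\gamma'$ is odd and non-isotropic. So $\gamma$ is even, and hence also non-isotropic. Lemma 5(iii) gives $2\gamma'=\alpha+s_\gamma\alpha=s_\alpha(s_\gamma\alpha)\in\Sigma_\infty$.

(B) Formula (2) recovers the old generators from the new ones.

(C) The relations involving $-\alpha$ are $Ee_{\gamma'}=Fe_{-\gamma'}=0$. They follow from Lemma 6(b) if $\gamma'=\gamma$, and from $E^2=F^2=0$ otherwise.

Now let $\beta,\gamma\in S\setminus\{\alpha\}$ be distinct. Apply $E$, $F$ and $FE$ to the relation $[e_\beta,e_{-\gamma}]=0$, and use (2). This gives

$$[Ee_\beta,e_{-\gamma}]=[e_\beta,Fe_{-\gamma}]=[Ee_\beta,Fe_{-\gamma}]=0 .$$

So $[e_{\beta'},e_{-\gamma'}]=0$ in every case. ∎

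**Proof of Theorem 1.** By Lemma 4, it remains to show that $R\subseteq\Sigma_\infty$. Let $\beta\in R$. Choose a base $B$ and $\alpha\in B$ with $\beta\in\{\alpha,2\alpha\}$, and let $S$ be a frame for $B$.

By Lemma 6(a), $\beta$ is a sum of elements of $S\subseteq\mathbb Z_{\ge0}B$. Since $B$ is linearly independent, each summand lies in $\mathbb N\alpha$. So either $\beta\in S$, or $\beta=2\alpha$ and $\alpha\in S$. In both cases $\beta\in S_0\subseteq\Sigma_\infty$. ∎

## 4. Proof of Proposition 3

This section uses only (F1)–(F4) and Lemma 5.

Suppose that $\alpha$ is an isotropic real root, $\mu$ is an imaginary root, and $(\alpha,\mu)\neq0$. By (F1), imaginary roots never change sign. Replacing $\mu$ by $-\mu$ if necessary, we may assume that $\mu\in\Delta^+(B)$ for every base $B$.

Fix a base $B_0$ containing $\alpha$, and let $\operatorname{ht}:Q\to\mathbb Z$ be its height function. Choose a $\mathbb Q$-linear map $\phi:\mathbb C\to\mathbb Q$ that is negative at $(\alpha,\mu)$, and put $b(\lambda,\nu)=\phi((\lambda,\nu))$. After multiplying $\phi$ by a suitable positive integer, the symmetric form $b$ is integer-valued on $Q$, and the function $\ell=\operatorname{ht}+b(\alpha,\cdot)$ satisfies

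$$\ell(\alpha)=1,\qquad \ell(\mu)<0 .$$

**Step 1.** *There is a constant $M$ such that $|b(\alpha,\beta)|\le M$ whenever $\alpha$ and $\beta$ lie in a common base.*

Let $L=\{b(\lambda,\cdot):\lambda\in Q\}$, and let $N$ be the order of the torsion subgroup of $\operatorname{Hom}(Q,\mathbb Z)/L$.

Let $\gamma$ be a real root with $b(\gamma,\gamma)\neq0$. Then $\gamma$ is non-isotropic. Since $\gamma^\vee$ is integer-valued on $Q$, applying $\phi$ to $2(\gamma,\cdot)=(\gamma,\gamma)\gamma^\vee$ gives $2b(\gamma,\cdot)=b(\gamma,\gamma)\gamma^\vee$. So $\gamma^\vee$ is torsion modulo $L$, and $N\gamma^\vee=b(\lambda,\cdot)$ for some $\lambda\in Q$. Evaluating at $\gamma$ gives

$$4N=2b(\lambda,\gamma)=b(\gamma,\gamma)\,\gamma^\vee(\lambda).$$

Hence $|b(\gamma,\gamma)|\le4N$ for every real root $\gamma$.

Now let $\alpha,\beta$ lie in a base $B$, with $(\alpha,\beta)\ne0$. Then $\alpha+\beta\in r_\alpha B$ is real, and $2b(\alpha,\beta)=b(\alpha+\beta,\alpha+\beta)-b(\beta,\beta)$. So $M=4N$ works.

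**Step 2.** *Let $\alpha,\beta$ be distinct elements of a base. One can reach another base containing $\alpha$ by reflecting first at $\beta$, and afterwards only at roots among $\alpha+\beta$ and $\alpha+2\beta$.*

If $(\alpha,\beta)=0$, the first reflection already keeps $\alpha$. Otherwise apply Lemma 5 and follow the two simple roots. In cases (i) and (ii) we have

$$\{\alpha,\beta\}\xrightarrow{\ \beta\ }\{\alpha+\beta,-\beta\}\xrightarrow{\ \alpha+\beta\ }\{-\alpha-\beta,\alpha\}.$$

In case (iii) the root $\alpha+2\beta=s_\beta\alpha$ is isotropic, and we have

$$\{\alpha,\beta\}\xrightarrow{\ \beta\ }\{\alpha+2\beta,-\beta\}\xrightarrow{\ \alpha+2\beta\ }\{-\alpha-2\beta,\alpha+\beta\}\xrightarrow{\ \alpha+\beta\ }\{\alpha,-\alpha-\beta\}.$$

Here we used that an isotropic member of a pair is never orthogonal to its partner, because the form is nondegenerate on the span of $\alpha$ and $\beta$.

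**Step 3.** *Descent.* For a base $B$, put

$$X(B)=\{\gamma\in\Delta^+(B):\ \ell(\gamma)<0,\ \operatorname{ht}\gamma<M\}.$$

The set $X(B_0)$ is finite. Among the bases containing $\alpha$, choose $B$ with $|X(B)|$ least.

Since $\mu\in\Delta^+(B)$ and $\ell(\mu)<0$, some $\beta\in B$ has $\ell(\beta)\le-1$. Then $\beta\neq\alpha$. By Step 1, $\operatorname{ht}\beta=\ell(\beta)-b(\alpha,\beta)<M$, so $\beta\in X(B)$.

Apply Step 2 to reach a base $B'$ containing $\alpha$. Every root at which we reflect has $\ell\le0$, because $\ell(\alpha)=1$ and $\ell(\beta)\le-1$. By (F1), every root that becomes positive has $\ell\ge0$. So no reflection adds an element to $X$, while the first one removes $\beta$. Thus $X(B')\subsetneq X(B)$, a contradiction. ∎

## 5. Proof of Theorem 2

Let $\Sigma\in\mathcal P$ and $\Psi=\Sigma_\infty$. By Theorem 1, we have $\Psi\in\mathcal C$, $\mathfrak g(\Psi)=\mathfrak g(\Sigma)$ and $\Delta(\mathfrak g(\Psi))^{\rm re}=\Psi$. So both maps are well defined and surjective, and the second has the stated inverse.

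It remains to show that $\Pi(\Psi)=\Sigma$. By Lemma 6(a), every element of $\Psi^+$ is a sum of elements of $\Sigma$. Heights are now taken with respect to $\Pi$.

Let $\beta\in\Psi^+\setminus\Sigma$. Then $\beta$ is a sum of at least two elements of $\Sigma$, all of smaller height. Any summand $\gamma$ satisfies $\gamma\preceq\beta$ and $\gamma\notin\mathbb N\beta$. So $\beta\notin\Pi(\Psi)$.

Conversely, let $\beta\in\Sigma$ and $\gamma\preceq\beta$. In (1), write $\gamma$ and each $\tau$ as sums of elements of $\Sigma$. This gives $\beta=\sum_{\eta\in\Sigma}c_\eta\eta$ with $c_\eta\in\mathbb Q_{\ge0}$. Condition (P2) rules out $c_\beta<1$. Comparing heights then forces $c_\eta=0$ for all $\eta\ne\beta$. Since $a>0$, the expression for $\gamma$ involves only $\beta$, so $\gamma\in\mathbb N\beta$. Hence $\beta\in\Pi(\Psi)$. ∎

## 6. Remarks

1. The proof of Theorem 1 does not use (P2).

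2. The quotient by $\mathfrak r$ is what makes Lemma 6(b) true. In an untwisted affine superalgebra with null root $\delta$, let $\alpha$ be a positive isotropic root of the finite-dimensional part. Then $\{\alpha,\delta-\alpha\}$ is a π-system of two orthogonal roots, but $[e_\alpha,e_{\delta-\alpha}]\ne0$ in $\mathfrak g$.

3. For an ordinary Kac–Moody algebra, only Lemma 4, Lemma 6(a) and Cases 1 and 2 of Lemma 7 are needed. When all roots are even and reflections are defined by coroots, these arguments do not need the invariant form. So Theorems 1 and 2 also hold for non-symmetrizable Kac–Moody algebras.
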